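\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\conv}{\star}
\newcommand{\sub}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\luc}{\mathrm{LUC}}
\newcommand{\gluc}{G^{\mathrm{LUC}}}
\newcommand{\UM}{\mathrm{M_u}}
\newcommand{\orb}{\mathrm{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[Topological centres]{Thin sets, uniform measures, and topological centres of convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

For a topological group $G$, the convolution $m\conv n$ on $\luc(G)^\ast$ is weak* continuous in $m$ but usually not in $n$. Neufang, Pachl and Salmi \cite[Theorem 7]{nps} obtained joint continuity in the UEB topology, for bounded $n$, at every Radon measure $m$, and observed that their argument applies to all uniform measures. The topological centre problem, which goes back to the work of Csisz\'ar \cite{csiszar}, asks whether continuity of convolution singles out the uniform measures. Pachl \cite[Questions 2 and 3]{pachl:amb} states it in two forms. Is the topological centre of $\luc(G)^\ast$ always the space of uniform measures? Is the topological centre of the greatest ambit $\gluc$ always the completion of $G$?

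For locally compact groups the answers are positive by the theorems of Lau \cite{lau} and of Lau and Pym \cite{laupym}. Ferri and Neufang \cite{ferri} settled both questions for $\aleph_0$-bounded groups, using the factorisation method of Neufang \cite{neufang}. Pachl \cite{pachl:amb} extended the method to a large class that contains all locally $\aleph_n$-bounded groups. His criteria require that, for suitable pseudometrics, the number of balls needed to cover $G$ stops growing as the radius decreases. This fails already for some metrisable groups of density $\aleph_\omega$. One such group, an abelian one, is treated in the recent note \cite{pachl:another}.

In this paper we answer the second question, and the first question for positive functionals, for all metrisable groups. No assumption is made on density or covering numbers, and the left and right uniformities need not agree. The result, Theorem~\ref{thm:main}, holds more generally for every group with an open subgroup whose invariance number is $\aleph_0$ or a successor cardinal. This includes all subgroups of products of metrisable groups, all groups of character less than $\aleph_\omega$, and all locally $\aleph_n$-bounded groups. For a completely arbitrary group we show that a positive element of the topological centre is a uniform measure if and only if it is concentrated on thin sets (Theorem~\ref{thm:thin}). We do not settle the first question for functionals that are not positive, nor either question for all groups.

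The proofs use no factorisation theorem. They rest on a criterion for a set to be null, Theorem~\ref{thm:null}, which we apply to five different covers of least cardinality. In the decisive application we invert the cover, so that a family of left translates becomes a single right orbit, on which the functional is known to be continuous.

\section{Preliminaries}

Throughout, $G$ is a Hausdorff topological group with identity $e$, and a \emph{neighbourhood} is a symmetric neighbourhood of $e$. A set of functions on $G$ is \emph{equi-$\luc$} if it is uniformly bounded and for each $\epsilon>0$ there is a neighbourhood $U$ such that all its members satisfy $\abs{f(s)-f(t)}<\epsilon$ when $st\inv\in U$. The space $\luc(G)$ consists of those $f$ for which $\{f\}$ is equi-$\luc$. For $f\in\luc(G)$, $s,x\in G$ and $m,n\in\luc(G)^\ast$ we put
\[
R_xf(s)=L_sf(x)=f(sx),\qquad R_nf(s)=n(L_sf),\qquad m\conv n(f)=m(R_nf).
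\]
The spectrum $\gluc$ of $\luc(G)$ and the positive cone of $\luc(G)^\ast$ are semigroups under convolution. The \emph{topological centre} $\Lambda(\Sigma)$ of a subsemigroup $\Sigma$ of $\luc(G)^\ast$ is the set of those $m\in\Sigma$ for which $n\mapsto m\conv n$ is weak* continuous on $\Sigma$.

A functional in $\luc(G)^\ast$ is a \emph{uniform measure} if it is continuous on every equi-$\luc$ set for the topology of pointwise convergence. The space $\UM(G)$ of uniform measures is contained in $\Lambda(\luc(G)^\ast)$, and $\widehat G=\gluc\cap\UM(G)$ is the completion of $G$ in its right uniformity \cite[Section 5]{pachl:amb}.

Write $\orb(f)$ for the pointwise closure of $\{R_xf\mid x\in G\}$. The map $q\mapsto R_qf$ is a continuous surjection of $\gluc$ onto $\orb(f)$, hence a quotient map of compact spaces. Consequently $q\mapsto m\conv q$ is weak* continuous on $\gluc$ exactly when $m$ is continuous on $\orb(f)$ for every $f\in\luc(G)$; compare \cite[Section 5]{pachl:amb}. We call such $m$ \emph{orbit continuous}.

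\begin{lemma}\label{lem:orbit}
Let $m$ be positive and orbit continuous, let $f,u\in\luc(G)$ be real-valued, and let $\cS\sub\orb(f)$.
\begin{enumerate}
\item If for each finite $F\sub G$ and $\epsilon>0$ some $w\in\cS$ satisfies $w\ge u-\epsilon$ on $F$, then $m(u)\le\sup_{w\in\cS}m(w)$.
\item If $\inf_{w\in\cS}m(w)>0$, then there is a finite $F\sub G$ on which no member of $\cS$ vanishes identically.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), by compactness the closure of $\cS$ contains a function $w\ge u$. If the conclusion of (2) fails, then the closure of $\cS$ contains $0$. In both cases apply the continuity of $m$ on $\orb(f)$.
\end{proof}

For each neighbourhood $V$ fix a continuous right-invariant pseudometric $d_V$ such that $d_V(x,e)<1$ implies $x\in V$. For $A\sub G$ define
\[
[A]_V(s)=\sup_{a\in A}\max\{0,\,1-d_V(s,a)\},\qquad [\emptyset]_V=0 .
\]
For fixed $V$ these functions form an equi-$\luc$ set, and
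\[
1_A\le[A]_V\le1_{VA},\qquad R_x[A]_V=[Ax\inv]_V,\qquad
\Bigl[\bigcup_iA_i\Bigr]_V=\sup_i\,[A_i]_V .
\]

Given a positive $m\in\luc(G)^\ast$, we fix a positive extension of it to $\ell^\infty(G)$, and so regard $m$ as a finitely additive measure on all subsets of $G$. It is well known that $m$ is a uniform measure if and only if
\begin{equation}\label{eq:tight}
\sup\{m(UF)\mid F\sub G\text{ finite}\}=m(G)\quad\text{for every neighbourhood }U .
\end{equation}
Indeed, \eqref{eq:tight} is necessary because the net $([F]_U)_F$ increases to $1$. It is sufficient because an equi-$\luc$ net that converges pointwise to $0$ is eventually smaller than a given $\epsilon$ on $UF$, for a neighbourhood $U$ that does not depend on $F$.

A \emph{part} of $m$ is a finitely additive measure $\nu$ on the subsets of $G$ with $0\le\nu\le m$. The restriction of a part to a set is again a part. If a non-empty family $\cA$ of sets is closed under finite unions and $\sup_{A\in\cA}m(A)<m(G)$, then
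\begin{equation}\label{eq:part}
\nu(E)=\inf_{A\in\cA}m(E\setminus A)
\end{equation}
is a non-zero part of $m$ that vanishes on $\cA$.

We use the familiar notion of a thin set for one neighbourhood at a time. A set $T\sub G$ is \emph{$U$-thin} if there is a neighbourhood $V$ with $tVt\inv\sub U$ for all $t\in T$. Singletons are $U$-thin, and so are subsets, finite unions and right translates of $U$-thin sets. The following observation will be used repeatedly:
\begin{equation}\label{eq:product}
\text{if $tVt\inv\sub U$ for all $t\in T$ and $E$ is $V$-thin, then $TE$ is $U$-thin.}
\end{equation}
In particular $V^kE$ is $V^{2k+1}$-thin whenever $E$ is $V$-thin.

Finally, we need a selection lemma.

\begin{lemma}\label{lem:select}
Let $\lambda$ be an infinite cardinal, let $\epsilon>0$, and let $\varphi_\alpha$, $\alpha<\lambda$, be finite positive finitely additive measures on the subsets of $\lambda$. If $\lambda$ is uncountable, assume that $\sup_\alpha\varphi_\alpha(\lambda)<\infty$. Then there is a cofinal set $I\sub\lambda$ such that
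\[
\varphi_\alpha(\{\beta\in I\mid\beta>\alpha\})<\epsilon\qquad\text{for all }\alpha\in I .
\]
\end{lemma}

\begin{proof}
For a uniformly bounded family, Rosenthal's lemma \cite[Lemma 1.1]{rosenthal} gives $I\sub\lambda$ of cardinality $\lambda$ with $\varphi_\alpha(I\setminus\{\alpha\})<\epsilon$ for all $\alpha\in I$. For $\lambda=\omega$, start with $I_0=\omega$. Given an infinite set $I_k$ with least element $\alpha_k$, split $I_k\setminus\{\alpha_k\}$ into infinitely many infinite sets, and let $I_{k+1}$ be one of them with $\varphi_{\alpha_k}(I_{k+1})<\epsilon$. Take $I=\{\alpha_k\mid k<\omega\}$.
\end{proof}

\section{Null sets of orbit continuous functionals}

In this section $G$ is arbitrary, $m\in\luc(G)^\ast$ is positive and orbit continuous, and $\nu$ is a part of $m$. The next theorem says that a union of $\lambda$ sets is null, provided that smaller unions of their translates are null and that points can be moved out of those unions with finitely many attempts. Placing translates by transfinite recursion is the method of \cite{neufang} and \cite{pachl:amb}. Here the translates are allowed to overlap, and we separate them afterwards as in Stone's proof of paracompactness \cite{stone}.

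\begin{theorem}\label{thm:null}
Let $V$ be a neighbourhood, $\lambda$ an infinite cardinal, and $\cY$ a family of at most $\lambda$ subsets of $G$. Let $\cW$ consist of all unions of fewer than $\lambda$ sets of the form $V^2Yg$, where $Y\in\cY$ and $g\in G$. Assume that
\begin{itemize}
\item[(a)] $\nu(W)=0$ for every $W\in\cW$;
\item[(b)] for all $Y\in\cY$ and $W\in\cW$ there is a finite $X\sub G$ such that $sX\not\sub W$ for every $s\in V^2Y$.
\end{itemize}
Then $\nu(\bigcup\cY)=0$.
\end{theorem}

\begin{proof}
We first pass from single points to finite sets, by a standard argument about piecewise syndetic sets.

\emph{Claim.} Let $W$ be a union of $\kappa<\lambda$ sets $V^2Y_jg_j$ with $Y_j\in\cY$, and let $n\ge1$. There is a set $X\ni e$, finite if $\kappa$ is finite and of cardinality at most $\kappa$ otherwise, such that every $F\sub G$ with $\abs F\le n$ satisfies $Fx\cap W=\emptyset$ for some $x\in X$.

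For $n=1$, let $X_j$ be given by (b) for $Y_j$ and $W$, and put $X=\{e\}\cup\bigcup_jg_j\inv X_j$. Suppose that $X$ works for $W$ and $n$. Then $WX\inv\in\cW$, and we take $X'$ that works for $WX\inv$ and $1$. Given $s\in G$ and $F$ with $\abs F\le n$, choose $x'\in X'$ with $sx'\notin WX\inv$, and then $x\in X$ with $Fx'x\cap W=\emptyset$. The set $(F\cup\{s\})x'x$ misses $W$. Thus $X'X$ works for $W$ and $n+1$, and the claim follows.

We may assume that $\cY\ne\emptyset$. List it as $(Y_\alpha)_{\alpha<\lambda}$, with repetitions if necessary. Put $Z_0=\emptyset$, take unions at limit ordinals, and let
\[
Z_{\alpha+1}=Z_\alpha X_\alpha X_\alpha\inv\cup Y_\alpha .
\]
Here $X_\alpha$ comes from the claim applied to $W=V^2Z_\alpha$. If $\lambda=\omega$, it is the set obtained for $n=\alpha+1$. If $\lambda>\omega$, it is the union of the sets obtained for all $n$. By induction, $Z_\alpha$ is a union of right translates of members of $\cY$, finitely many if $\lambda=\omega$ and at most $\abs\alpha+\aleph_0$ if $\lambda>\omega$. Hence $V^2Z_\alpha\in\cW$ and the recursion can be continued. The sets $Z_\alpha$ increase, and their union $Z$ contains $\bigcup\cY$.

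Suppose that $\delta=\nu(Z)>0$, and write $[A]$ for $[A]_V$. The function $[Z]-[Z_{\alpha+1}]$ dominates the indicator of $Z\setminus VZ_{\alpha+1}$, so (a) gives
\begin{equation}\label{eq:gap}
m([Z_{\alpha+1}])\le m([Z])-\delta\qquad(\alpha<\lambda).
\end{equation}

Let $D_\alpha=Z_\alpha X_\alpha\setminus V^2Z_\alpha$. Since $D_\beta\sub Z_\alpha$ for $\beta<\alpha$, the sets $VD_\alpha$ are pairwise disjoint. Therefore, for every $I\sub\lambda$,
\[
f_I=\sum_{\beta\in I}[D_\beta]=\Bigl[\bigcup_{\beta\in I}D_\beta\Bigr]\in\luc(G).
\]
We shall find finite sets $Q_\alpha\sub\gluc$ with these two properties:
\begin{itemize}
\item[(i)] $R_qf_{\{\beta\mid\beta\le\alpha\}}\le[Z_{\alpha+1}]$ for every $q\in Q_\alpha$;
\item[(ii)] for each finite $F\sub Z$ and all sufficiently large $\alpha$ there is $q\in Q_\alpha$ with $R_q[D_\alpha]\ge[F]$.
\end{itemize}
As $\bigcup_{\beta\le\alpha}D_\beta\sub Z_\alpha X_\alpha$, the inequality in (i) holds for $q\in X_\alpha$, and hence for $q$ in the closure of $X_\alpha$ in $\gluc$. Moreover, if $F\sub Z_\alpha$, $x\in X_\alpha$ and $Fx\cap V^2Z_\alpha=\emptyset$, then $Fx\sub D_\alpha$ and so $R_x[D_\alpha]\ge[F]$. Thus for $\lambda=\omega$ we can take $Q_\alpha=X_\alpha$. For $\lambda>\omega$ there is such an element $x=x_F$ for every finite $F\sub Z_\alpha$, and we let $Q_\alpha$ consist of one cluster point of the net $(x_F)$.

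Apply Lemma~\ref{lem:select} with $\epsilon=\delta/2$ to the measures
\[
\varphi_\alpha(I)=\sum_{q\in Q_\alpha}m(R_qf_I),
\]
which are bounded by $m(G)$ when $\lambda>\omega$. For the resulting cofinal set $I$, property (i) and \eqref{eq:gap} yield
\[
m(R_qf_I)\le m([Z])-\delta/2\qquad(\alpha\in I,\ q\in Q_\alpha).
\]
However, $[Z]$ is the increasing limit of $[F]$ over the finite sets $F\sub Z$. So by (ii) these functions $R_qf_I$ satisfy the hypothesis of Lemma~\ref{lem:orbit}(1) with $u=[Z]$. This is a contradiction.
\end{proof}

Condition (a) will always come from the minimality of $\lambda$, usually in the following way. Let $\cC$ be a family of $\nu$-null sets that is closed under right translations. Call $Y$ a \emph{$V$-cell} for $\cC$ if $VY$ is contained in a member of $\cC$. Subsets and right translates of $V$-cells are $V$-cells, and a $V$-cell is a $V'$-cell for $V'\sub V$. Define $\lambda(\cC,\nu)$, when it exists, as the least cardinal $\lambda$ such that for some neighbourhood $V$ there are $\lambda$ many $V$-cells whose union has positive $\nu$-measure. This cardinal is infinite because cells are null. If $Y$ is a $V^3$-cell then $V^2Yg$ is a $V$-cell. Hence \emph{condition (a) holds whenever $\lambda=\lambda(\cC,\nu)$ and $\cY$ consists of $V^3$-cells}.

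We give three applications, in each of which the set $X$ in (b) is a singleton.

\begin{lemma}\label{lem:coset}
If $\nu\ne0$ and $N$ is an open subgroup of $G$, then $\nu(Nz)>0$ for some $z\in G$.
\end{lemma}

\begin{proof}
Otherwise let $\cC$ be the family of right cosets of $N$. These are $N$-cells, so $\lambda=\lambda(\cC,\nu)$ exists and is at most the index of $N$. Take $V=N$ and a family $\cY$ of $\lambda$ cosets with $\nu(\bigcup\cY)>0$. Every $W\in\cW$ misses some coset, and that coset is a right translate of each $Y\in\cY$. Thus (b) holds, contrary to Theorem~\ref{thm:null}.
\end{proof}

\begin{lemma}\label{lem:twosided}
Let $U$ and $U_1$ be neighbourhoods with $U^4\sub U_1$. If $\nu(U_1^2z)=0$ for all $z\in G$, then $\nu(gUh)=0$ for all $g,h\in G$.
\end{lemma}

\begin{proof}
Suppose that $\nu(gUh)>0$, and let $\cC=\{gU^2x\cap U_1^2z\mid x,z\in G\}$. Choose $P$ of least cardinality with $G=U_1P$. The sets $gUh\cap U_1z$, $z\in P$, are $(U_1\cap gUg\inv)$-cells with union $gUh$. So $\lambda=\lambda(\cC,\nu)$ exists and $\lambda\le\abs P$. Choose $V$ and a family $\cY$ of $\lambda$ many $V^3$-cells with $\nu(\bigcup\cY)>0$.

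Let $Y\in\cY$ and $W\in\cW$. Then $V^2Y\sub gU^2x_0$ for some $x_0$, and $W\sub gU^2P'$ with $\abs{P'}<\abs P$. Since $U^4P'\ne G$, there is $x$ with $x_0x\notin U^4P'$, and then $V^2Yx$ misses $W$. Again this contradicts Theorem~\ref{thm:null}.
\end{proof}

\begin{lemma}\label{lem:inverse}
Let $\nu\ne0$ and let $U$ be a neighbourhood. Among all pairs of sets $T,P$ such that $T$ is $U$-thin and $\nu(T\inv P)>0$, choose one with $\lambda=\abs P$ least. Let $V$ be a neighbourhood with $tV^9t\inv\sub U$ for all $t\in T$. If $\lambda$ is infinite, then $\nu(E\cap T\inv P)=0$ whenever $E$ is a union of at most $\lambda$ many $V$-thin sets.
\end{lemma}

Such pairs exist, for instance $T=\{e\}$ and $P=G$.

\begin{proof}
Write $E=\bigcup_iE_i$ with each $E_i$ being $V$-thin, and let $\cY$ consist of the sets $E_i\cap T\inv z$, $z\in P$. Every $W\in\cW$ lies in a set $(TV^2)\inv P'$ with $\abs{P'}<\lambda$. By \eqref{eq:product}, the sets $TV^2$ and $TV^4E_i$ are $U$-thin. The minimality of $\lambda$ therefore shows that both $W$ and $(TV^4E_i)\inv P'$ are $\nu$-null. The first fact is (a). By the second there is $x\notin E_i\inv V^4T\inv P'$, and then $V^2E_ix$ misses $W$, which gives (b). Now apply Theorem~\ref{thm:null}.
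\end{proof}

\section{Characterisation of positive uniform measures}

Say that a positive $m\in\luc(G)^\ast$ is \emph{thin} if
\[
\sup\{m(E)\mid E\text{ is $V$-thin}\}=m(G)\quad\text{for every neighbourhood }V .
\]
This does not depend on the extension of $m$, because $1_E\le[E]_V\le1_{VE}$ and $VE$ is $V^3$-thin when $E$ is $V$-thin.

\begin{theorem}\label{thm:thin}
Let $G$ be any topological group. A positive functional $m\in\luc(G)^\ast$ is a uniform measure if and only if it is orbit continuous and thin.
\end{theorem}

A uniform measure is orbit continuous since each $\orb(f)$ is equi-$\luc$. A positive one is thin by \eqref{eq:tight}, since $VF$ is $V^3$-thin for finite $F$.

For the converse we use the cells defined by the two-sided translates of one neighbourhood. Inside a thin set, the inverse of such a cell is again a cell. Condition (b) concerns the left translates $s\inv W$, and their inverses $W\inv s$ form one right orbit.

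\begin{proof}[Proof of the converse]
Suppose that $m$ is orbit continuous and thin but not a uniform measure. By \eqref{eq:tight} and \eqref{eq:part} there are a neighbourhood $U_1$ and a non-zero part $\nu$ of $m$ with $\nu(U_1^2z)=0$ for all $z$. By Lemma~\ref{lem:twosided} there is a neighbourhood $U$ such that all members of
\[
\cC=\{gUh\mid g,h\in G\}
\]
are $\nu$-null. Note that $\cC$ is closed under inversion.

Since $m$ is thin, every set of positive $\nu$-measure has, for every $V$, a $V$-thin subset of positive $\nu$-measure. It follows that the cardinal in Lemma~\ref{lem:inverse} is finite, whichever neighbourhood that lemma is applied to. Hence for every neighbourhood $V'$
\begin{equation}\label{eq:piece}
\text{there are a $V'$-thin set $T$ and $z\in G$ with }\nu(T\inv z)>0 .
\end{equation}

Singletons are $U$-cells, so $\lambda=\lambda(\cC,\nu)$ exists. Choose $V$ and a family $\cY$ of $\lambda$ many $V^{12}$-cells with $\nu(\bigcup\cY)>0$. Passing to subsets, we may assume that all members of $\cY$ lie in one $V$-thin set $E$. Condition (a) of Theorem~\ref{thm:null} holds, so we obtain a contradiction once we verify (b).

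Put $V_1=V^5$ and $S=V^2E$. The set $S$ is $V_1$-thin, so there is a neighbourhood $V_2$ with $sV_2s\inv\sub V_1$ for all $s\in S$. By \eqref{eq:piece} there are a $V_2$-thin set $T$ and $z\in G$ with $\delta=\nu(T\inv z)>0$. By \eqref{eq:product} the set $ST$ is $V_1$-thin, so there is a neighbourhood $V_3$ with
\begin{equation}\label{eq:swap}
yV_3\sub V_1y\qquad(y\in ST).
\end{equation}

Let $W\in\cW$, and split $(ST)\inv$ into the two sets
\[
A=(ST\setminus V_1W)\inv,\qquad B=(ST\cap V_1W)\inv .
\]
The set $ST\cap V_1W$ is a union of fewer than $\lambda$ sets $C=ST\cap V^7Yg$ with $Y\in\cY$. By \eqref{eq:swap} we have $CV_3\sub V^{12}Yg$, which is contained in a member of $\cC$. Taking inverses, we see that $C\inv$ is a $V_3$-cell. Thus $B$ is a union of fewer than $\lambda$ many $V_3$-cells, and all its right translates are $\nu$-null.

For $s\in S$ we have $T\inv z=(sT)\inv sz\sub Asz\cup Bsz$, and therefore $\nu(Asz)\ge\delta$. With $f=[A]_{V_3}$ this gives
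\begin{equation}\label{eq:lower}
m(R_{(sz)\inv}f)=m([Asz]_{V_3})\ge m(Asz)\ge\delta\qquad(s\in S).
\end{equation}
By Lemma~\ref{lem:orbit}(2) there is a finite $F\sub G$ such that for every $s\in S$ we have $f(rz\inv s\inv)>0$ for some $r\in F$.

If $f(w)>0$ then $w\in V_3A$. So by \eqref{eq:swap} we have $w\inv\in V_1y$ for some $y\notin V_1W$, and hence $w\inv\notin W$. Consequently, for every $s\in S$ there is $r\in F$ with $szr\inv\notin W$. Since $V^2Y\sub S$ for all $Y\in\cY$, condition (b) holds with $X=zF\inv$.
\end{proof}

\section{Topological centres}

It remains to show that thinness is automatic. For an open subgroup $N$ of $G$ and a neighbourhood $U$, let $\tau_N(U)$ be the least number of $U$-thin sets that cover $N$. The cardinal $\aleph_0\cdot\sup_U\tau_N(U)$ is the \emph{invariance number} of $N$. Groups with countable invariance number are called \emph{$\omega$-balanced}; by a theorem of Kats they are exactly the subgroups of products of metrisable groups \cite[Section 3.4]{at}. Our hypothesis on $G$ is the following.
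\begin{equation}\tag{$\ast$}\label{eq:hyp}
\text{For some open subgroup $N$ of $G$, the function $\tau_N$ has a largest value.}
\end{equation}
The only possible finite value of $\tau_N$ is $1$. So \eqref{eq:hyp} holds if the invariance number of $N$ is $\aleph_0$ or a successor cardinal, and in particular if it is less than $\aleph_\omega$.

If $N$ has a base of $\kappa\ge\aleph_0$ neighbourhoods, its invariance number is at most $\kappa$. The same is true if $N$ is \emph{$\kappa$-bounded}, that is, covered by $\kappa$ translates of each neighbourhood, because $Vz$ is $V^3$-thin. Hence \eqref{eq:hyp} holds for all groups of character less than $\aleph_\omega$ and for all groups with an open $\aleph_n$-bounded subgroup, among them the locally compact groups.

\begin{theorem}\label{thm:auto}
If $G$ satisfies \eqref{eq:hyp}, then every positive orbit continuous functional on $\luc(G)$ is thin.
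\end{theorem}

\begin{proof}
Let $\sigma=\tau_N(U_0)$ be the largest value of $\tau_N$, and suppose that $m$ is positive and orbit continuous but not thin. By \eqref{eq:part} there are a neighbourhood $U$ and a non-zero part $\nu$ of $m$ that vanishes on all $U$-thin sets. By Lemma~\ref{lem:coset} we may restrict $\nu$ and assume that it is concentrated on a coset $Nz_0$.

Choose $T$, $P$ and $V$ as in Lemma~\ref{lem:inverse}, applied to $\nu$ and the neighbourhood $U_0$. In particular $tV^9t\inv\sub U_0$ for all $t\in T$. Let $\nu'$ be the restriction of $\nu$ to $T\inv P$. Shrinking $U$, we may assume that $U\sub V$. Let $\cC$ be the family of all $U$-thin sets; all cells for $\cC$ are then $V$-thin.

If $U_1^3\sub U$, then every $U_1$-thin set is a $U_1$-cell, and at most $\sigma$ such sets cover $Nz_0$. So $\lambda=\lambda(\cC,\nu')$ exists and $\aleph_0\le\lambda\le\sigma$. Choose a neighbourhood $V_1\sub V$ and $\lambda$ many $V_1^3$-cells whose union $E$ satisfies
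\[
\nu(E\cap T\inv P)=\nu'(E)>0 .
\]
By Lemma~\ref{lem:inverse} this forces $\abs P<\lambda$. Intersecting the chosen cells with the sets $T\inv z$, $z\in P$, we obtain a family $\cY$ of at most $\lambda$ many $V_1^3$-cells with $\nu'(\bigcup\cY)>0$.

We apply Theorem~\ref{thm:null} to $\nu'$, $V_1$ and $\cY$. Condition (a) holds. To check (b), let $Y\in\cY$ with $Y\sub T\inv z$, and let $W\in\cW$. The set $W$ is a union of fewer than $\sigma$ many $V$-thin sets. By \eqref{eq:product}, $TV^2W$ is a union of fewer than $\sigma$ many $U_0$-thin sets, so it does not contain $N$. Choose $x\in G$ with $zx\notin TV^2W$. Then $V^2T\inv zx$ misses $W$, and so does its subset $V_1^2Yx$. Thus (b) holds, and $\nu'(\bigcup\cY)=0$, a contradiction.
\end{proof}

We can now state the main result. Its new content is the implication from (4) to (1).

\begin{theorem}\label{thm:main}
Let $G$ be a metrisable group, or more generally a topological group that satisfies \eqref{eq:hyp}. The following conditions on a positive $m\in\luc(G)^\ast$ are equivalent.
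\begin{enumerate}
\item $m$ is a uniform measure.
\item Convolution on the positive cone of $\luc(G)^\ast$ is jointly weak* continuous at $(m,n)$ for every positive $n$.
\item $m\in\Lambda(\luc(G)^\ast)$.
\item The map $q\mapsto m\conv q$ is weak* continuous on $\gluc$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems~\ref{thm:auto} and~\ref{thm:thin} show that (4) implies (1). We recalled above that (1) implies (3), and each of (2) and (3) trivially implies (4).

That (1) implies (2) is known for all groups (see \cite{csiszar} and \cite{pachl:book}), and we include the short argument. Let $m_i\to m$ and $n_i\to n$ in the positive cone, and let $f\in\luc(G)$. We may assume that both nets are bounded. The functions $w_i=R_{n_i}f-R_nf$ converge pointwise to $0$, and they form an equi-$\luc$ set by \cite[Lemma 6]{nps}. Given $\epsilon>0$, choose $U$ such that $\abs{w_i(s)-w_i(t)}<\epsilon$ for all $i$ when $st\inv\in U$, and a finite $F$ with $m(1-[F]_U)<\epsilon$. Eventually $m_i(1-[F]_U)<\epsilon$ and
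\[
\abs{w_i}\le2\epsilon+\norm{w_i}\,(1-[F]_U).
\]
Hence $m_i(w_i)\to0$, and $m_i\conv n_i(f)=m_i(w_i)+m_i(R_nf)\to m\conv n(f)$.
\end{proof}

\begin{corollary}
Let $G$ satisfy \eqref{eq:hyp}, and let $\Sigma$ be a semigroup of positive functionals on $\luc(G)$ that contains $\gluc$. Then $\Lambda(\Sigma)=\Sigma\cap\UM(G)$. In particular,
\[
\Lambda(\gluc)=\widehat G .
\]
\end{corollary}

When $G$ is metrisable, its uniform measures are the finite Radon measures on the complete metric space $\widehat G$; see \cite{pachl:book}. This gives a concrete form of the result.

\begin{corollary}
For every metrisable group $G$, the topological centre of the greatest ambit is $\widehat G$, and the topological centre of the semigroup of means on $\luc(G)$ consists of the Radon probability measures on $\widehat G$.
\end{corollary}

Two parts of the problem remain open. First, we do not know whether \eqref{eq:hyp} can be omitted. By Theorem~\ref{thm:thin}, this is exactly the question whether positive orbit continuous functionals are thin on every group. In a counterexample, the invariance number of every open subgroup would be an uncountable limit cardinal. Second, our argument needs positivity, most seriously in \eqref{eq:lower}, where a signed functional could cancel. Since $\UM(G)$ is spanned by its positive elements \cite{pachl:book}, Theorem~\ref{thm:main} shows that under \eqref{eq:hyp} the equality $\Lambda(\luc(G)^\ast)=\UM(G)$ holds if and only if $\Lambda(\luc(G)^\ast)$ is spanned by its positive elements.

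\end{document}
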